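\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{Theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Note}[Theorem]{Note}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\sh}{^{\sharp}}
\newcommand{\der}{\partial}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\im}{im}
\allowdisplaybreaks

\begin{document}

\title[Realizations of contravariant pairs]
{Almost--cosymplectic--contact realizations\\ of non--regular contravariant pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

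\begin{abstract}
We extend the duality between almost--cosymplectic--contact and almost--coPoisson--Jacobi structures to pairs $(E,\Lambda)$ which need not be regular, have constant rank or admit a fundamental 1--form. We ask whether such a pair is a quotient of an almost--cosymplectic--contact manifold. A necessary condition is that $E$ divides $[E,\Lambda]$ and $[\Lambda,\Lambda]$. We prove that it is sufficient if the ideal of components of $E$ has locally two generators, and also if the pair is analytic and the complex zero set of $E$ has codimension at least four.

Examples show that both bounds are optimal. For vector fields vanishing cleanly in codimension $c$, the duality holds in the smooth category exactly for $c\le2$, and in the analytic category exactly for $c\ne3$.
\end{abstract}
\maketitle

\section*{Introduction}

In \cite{JM} Jany\v ska and Modugno introduced almost--cosymplectic--contact structures $(\omega,\Omega)$ and almost--coPoisson--Jacobi structures $(E,\Lambda,\omega)$. Their main theorem says that the two notions correspond under the duality of \emph{regular} pairs. The later study of these structures in \cite{Jan}, and the recent formula for the Schouten bracket in \cite{LGIMR}, also start from non--degenerate covariant data.

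A non--regular pair $(E,\Lambda)$ has no dual on its own manifold. Here we look for a dual on a larger manifold, which we call a \emph{realization}. For $E=0$ this amounts to the symplectic realization problem, solved by Weinstein \cite{Wei} and Karasev \cite{Kar}. Jacobi pairs are known to have contact realizations, see \cite{CMS}. Every realizable pair satisfies
\[
[E,\Lambda]=-E\wedge A,\qquad [\Lambda,\Lambda]=-2\,E\wedge B
\]
for some $A$ and $B$. That is, $\Lambda$ is a weak Poisson structure with gauge generator $E$, in the sense of Lyakhovich and Sharapov \cite{LS}. The ideal form of the duality would say that all such pairs are realizable. We show that this is false in general, and we find its exact range in terms of the dimension and of the codimension of clean zeros of $E$.

Section 1 contains the definitions and the necessary condition. In Section 2 we treat smooth pairs. When $E$ has no zeros, as for all almost--coPoisson--Jacobi structures, we derive a global realization and the least local dimension from a theorem of Frejlich and M\u arcu\c t \cite{FM}. This contains the equivalence of \cite{JM} quoted above. At a zero of $E$ the natural Dirac structure breaks down, and we give a direct construction which works whenever the components of $E$ generate an ideal with two generators (Theorem \ref{T:two}).

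In Section 3 we treat analytic pairs. If the zeros of $E$ have complex codimension at least three, we give a necessary and sufficient condition for realizability. In codimension at least four it holds for every weak Poisson pair (Theorem \ref{T:an}). The formal recursion used there is of the kind found in \cite{LS}, and the convergence proof follows the method of Malgrange's singular Frobenius theorem \cite{Mal}.

Finally, in Section 4 we exhibit weak Poisson pairs without realizations, and we sum up in Theorem \ref{T:range}.

\section{Geometrical structures}

We keep the sign conventions of \cite{JM}. For a 2--vector $\Pi$ we put $\{f,g\}=\Pi(df,dg)$, $\Pi\sh\alpha=\Pi(\alpha,\cdot)$ and $X_f=\Pi\sh df$. We have $[Y,\Pi]=L_Y\Pi$ for a vector field $Y$, and
\[
\tfrac12[\Pi,\Pi](df,dg,dh)=\{\{f,g\},h\}+\{\{g,h\},f\}+\{\{h,f\},g\}.
\]
Every 1--form $\alpha$ satisfies
\begin{equation}\label{E:Lie}
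(L_{\Pi\sh\alpha}\Pi)(\mu,\nu)=d\alpha(\Pi\sh\mu,\Pi\sh\nu)-\tfrac12[\Pi,\Pi](\alpha,\mu,\nu),
\end{equation}
as one checks for $\alpha=f\,dg$. The Poisson bracket of a symplectic form $\Sigma$ is fixed by $i_{X_f}\Sigma=df$.

Throughout, $M$ is a manifold of any dimension $m\ge1$. All objects are smooth, unless they are said to be analytic or formal.

\subsection{Dual pairs and realizations}

An \emph{almost--cosymplectic--contact structure} on a manifold $P$ of dimension $2n+1$ consists of a 1--form $\omega$ and a closed 2--form $\Omega$ such that $\omega\wedge\Omega^n$ has no zeros. Its \emph{dual pair} $(E_P,\Lambda_P)$ is determined by
\[
i_{E_P}\Omega=0,\quad \omega(E_P)=1,\quad \Lambda_P\sh\omega=0,\quad i_{\Lambda_P\sh\alpha}\Omega=\alpha-\alpha(E_P)\,\omega .
\]
It is \emph{regular}, i.e.\ $E_P\wedge\Lambda_P^n$ has no zeros. Conversely, by these equalities each regular pair determines a unique $(\omega,\Omega)$, where $\Omega$ need not be closed \cite{Lic,JM}.

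By a \emph{pair} on $M$ we mean any vector field $E$ together with any 2--vector $\Lambda$.

\begin{Definition}
A \emph{realization} of a pair $(E,\Lambda)$ is a surjective submersion $p:P\to M$ from an almost--cosymplectic--contact manifold, such that $E_P$ and $\Lambda_P$ are $p$--related to $E$ and $\Lambda$.
\end{Definition}

We do not require $P$ to be connected. Hence local realizations of a common dimension yield a realization of $M$, by disjoint union.

\begin{Definition}
A pair $(E,\Lambda)$ is \emph{weak Poisson} if there are a vector field $A$ and a 2--vector $B$ with
\begin{equation}\label{E:weak}
[E,\Lambda]=-E\wedge A,\qquad [\Lambda,\Lambda]=-2\,E\wedge B .
\end{equation}
\end{Definition}

Such a pair satisfies
\begin{equation}\label{E:wedge}
E\wedge[E,\Lambda]=0,\qquad E\wedge[\Lambda,\Lambda]=0 .
\end{equation}
The coPoisson pairs are those with $A=0$, $B=0$, and the Jacobi pairs are those with $A=0$, $B=\Lambda$. A 1--form $\omega$ is called \emph{fundamental} if $\omega(E)=1$ and $\Lambda\sh\omega=0$. For such a form, the \emph{almost--coPoisson--Jacobi equations} of \cite{JM} are \eqref{E:weak} with
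\[
A=\Lambda\sh(L_E\omega),\qquad B=-(\Lambda\sh\otimes\Lambda\sh)(d\omega).
\]

\begin{Lemma}\label{L:free}
If $E$ has no zeros, then \eqref{E:wedge} holds if and only if the pair is weak Poisson. If a fundamental form $\omega$ is given, then \eqref{E:wedge} is equivalent to the almost--coPoisson--Jacobi equations.
\end{Lemma}

\begin{proof}
If $\theta(E)=1$ and $E\wedge T=0$, then $T=E\wedge i_\theta T$. This proves the first claim. For the second take $\theta=\omega$. The equality $L_E(\Lambda\sh\omega)=0$ gives $i_\omega[E,\Lambda]=-\Lambda\sh(L_E\omega)$, and \eqref{E:Lie} gives $i_\omega[\Lambda,\Lambda]=2(\Lambda\sh\otimes\Lambda\sh)(d\omega)$.
\end{proof}

\begin{Definition}
Let $\II_x$ be the ideal of germs at $x$ generated by the components of $E$. We say that $E$ \emph{vanishes cleanly in codimension $c$} at $x$ if $\II_x$ is generated by $c$ germs which vanish at $x$ and have independent differentials there.
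\end{Definition}

\subsection{Poisson extensions}

Let $b$ be the last coordinate of $M\times\R$, and let a prime denote $\der_b$. A 2--vector near $M\times\{0\}$ has the form $\Pi=\Lambda_b+\der_b\wedge E_b$, for a family of pairs $(E_b,\Lambda_b)$. Evaluating the Jacobi sum on $b$ and on functions of $M$, we get
\begin{equation}\label{E:Pi}
\tfrac12[\Pi,\Pi]=\tfrac12[\Lambda_b,\Lambda_b]+E_b\wedge\Lambda_b'-\der_b\wedge\big([E_b,\Lambda_b]+E_b\wedge E_b'\big).
\end{equation}

\begin{Definition}
Suppose that $(E_b,\Lambda_b)=(E,\Lambda)$ at $b=0$. We call $\Pi$ a \emph{Poisson extension} of $(E,\Lambda)$ if $[\Pi,\Pi]=0$. We call it an \emph{extension of order $k$} if it is a polynomial of degree at most $k$ in $b$ and $[\Pi,\Pi]=O(b^k)$.
\end{Definition}

By \eqref{E:Pi}, a pair is weak Poisson exactly when it has an extension of order one, namely $\Lambda+bB+\der_b\wedge(E+bA)$.

The last assertion of the next lemma is a case of Gotay's embedding theorem \cite{Got}.

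\begin{Lemma}\label{L:hyp}
Let $P=\{b=0\}$ be a regular level of a function $b$ on a symplectic manifold $(S,\Sigma)$, and let $V$ be a vector field along $P$ with $V.b=1$. Then $\omega=-(i_V\Sigma)|_P$ and $\Omega=\Sigma|_P$ form an almost--cosymplectic--contact structure. Along $P$ we have
\[
E_P=X_b,\qquad \Lambda_P(df,dg)=\{f,g\}\quad\text{whenever } V.f=V.g=0 .
\]
Every almost--cosymplectic--contact structure arises in this way, with $\Sigma=\Omega-d(b\,\omega)$ near $P\times\{0\}\subset P\times\R$ and $V=\der_b$.
\end{Lemma}

\begin{proof}
The field $X_b$ spans $\ker\Omega$, and $\omega(X_b)=V.b=1$. If $V.f=0$, then $Y=X_f+(X_b.f)V$ is tangent to $P$ and satisfies $\omega(Y)=0$ and $i_Y\Omega=df-(X_b.f)\,\omega$. So $Y=\Lambda_P\sh df$, and $Y.g=\{f,g\}$. For the last assertion, note that $\Sigma=\Omega-db\wedge\omega$ at $b=0$.
\end{proof}

\begin{Corollary}\label{C:hyp}
Let $\Pi=\Lambda_b+\der_b\wedge E_b$ restrict to $(E,\Lambda)$ at $b=0$. Let $q:S\to M\times\R$ be a submersion from a symplectic manifold, which maps its Poisson 2--vector to $\Pi$ at the points of $P=q^{-1}(M\times\{0\})$. Then $P$ is a realization of $(E,\Lambda)$ over $q(P)$.
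\end{Corollary}

\begin{proof}
Apply Lemma \ref{L:hyp} to $b\circ q$ and to a lift $V$ of $\der_b$.
\end{proof}

\begin{Proposition}\label{P:nec}
Every realizable pair is weak Poisson.
\end{Proposition}

\begin{proof}
By Lemma \ref{L:hyp}, the pair $(E_P,\Lambda_P)$ has a Poisson extension, so it satisfies \eqref{E:weak} with some $A_P,B_P$. Schouten brackets of $p$--related fields are $p$--related. Hence $p_*A_P$ and $p_*B_P$, taken along a local section of $p$, satisfy \eqref{E:weak} on an open subset of $M$. These local solutions can be glued by a partition of unity.
\end{proof}

\section{Smooth realizations}

\subsection{Pairs without zeros}

We use the main theorem of \cite{FM}, which reads as follows. Let $L\subset TM\oplus T^*M$ be a Dirac structure, with bundle projection $\mathbf s$. On a neighbourhood $U$ of the zero section of $L$ there are a closed 2--form $\Sigma$ and a submersion $\mathbf t:U\to M$ such that, for all $z\in U$,
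\begin{equation}\label{E:fwd}
\begin{split}
L_{\mathbf s(z)}&=\{(\mathbf s_*v,\alpha)\mid v\in T_zU,\ i_v\Sigma=\mathbf s^*\alpha\},\\
L_{\mathbf t(z)}&=\{(\mathbf t_*v,-\alpha)\mid v\in T_zU,\ i_v\Sigma=\mathbf t^*\alpha\}.
\end{split}
\end{equation}
Moreover, $V_{\mathbf s}=\ker\mathbf s_*$, $V_{\mathbf t}=\ker\mathbf t_*$ and $K=\ker\Sigma$ satisfy $\Sigma(V_{\mathbf s},V_{\mathbf t})=0$ and $V_{\mathbf s}\cap K\cap V_{\mathbf t}=0$.

We write $\ker E=\{\alpha\in T^*M\mid\alpha(E)=0\}$.

\begin{Theorem}\label{T:nz}
If $E$ has no zeros, then the following conditions are equivalent.

{\rm(1)} $E\wedge[E,\Lambda]=0$ and $E\wedge[\Lambda,\Lambda]=0$.

{\rm(2)} The pair $(E,\Lambda)$ is realizable.

{\rm(3)} The pair has a realization on a neighbourhood of the zero section of a vector bundle of rank $m-1$ over $M$.

\noindent If they hold and $\theta$ is a fundamental form of $(E,\Lambda)$, then we can take $\omega=p^*\theta$ in {\rm(3)}. If they hold and $\Lambda$ has rank $2s$ on $\ker E$ at $x$, then the least dimension of a realization of a neighbourhood of $x$ is $2m-2s-1$.
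\end{Theorem}

\begin{proof}
Clearly (3) implies (2), and (2) implies (1) by Proposition \ref{P:nec}. Assume (1). In a chart $(t,y)$ with $E=\der_t$, write $\Lambda=\pi+\der_t\wedge Z$, with $\pi$ tangent to the levels of $t$. The first equation says that $\pi$ does not depend on $t$, and then the second says that $\pi$ is Poisson. The bundle
\[
L=\{(\Lambda\sh\alpha+uE,\alpha)\mid\alpha\in\ker E,\ u\in\R\}
\]
is locally the pullback of the graph of $\pi$. So it is a Dirac structure, and $L\cap TM=\R E$.

Take $U,\Sigma,\mathbf t$ as above. The $\Sigma$--orthogonal of $V_{\mathbf s}$ has dimension $m+\dim(V_{\mathbf s}\cap K)$, hence it equals $V_{\mathbf t}\oplus(V_{\mathbf s}\cap K)$. It contains $K$, so $K=(V_{\mathbf t}\cap K)\oplus(V_{\mathbf s}\cap K)$. By \eqref{E:fwd} we have $\mathbf s_*K=\R E$ and $\mathbf t_*K=\R E$. Thus both summands are line bundles.

Along the zero section, $V_{\mathbf s}\cap K$ is a line subbundle of $L$. Choose a complementary subbundle, and let $P$ be a neighbourhood of its zero section which lies in $U$ and is transverse to $V_{\mathbf s}\cap K$. Put $p=\mathbf s|_P$ and $\Omega=\Sigma|_P$. Then $\ker\Omega=K\cap TP$ is spanned by a field $E_P$ with $p_*E_P=E$.

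Choose $\theta$ with $\theta(E)=1$, and let $(E_P,\widetilde\Lambda)$ be dual to $(p^*\theta,\Omega)$. For $\alpha\in\ker E$, the vector $v=\widetilde\Lambda\sh p^*\alpha$ satisfies $i_v\Sigma=\mathbf s^*\alpha$, because both sides agree on $TP$ and vanish on $V_{\mathbf s}\cap K$. By \eqref{E:fwd}, $p_*\widetilde\Lambda$ and $\Lambda$ agree on $\ker E$. Since $\widetilde\Lambda\sh p^*\theta=0$, we obtain
\[
\Lambda=p_*\widetilde\Lambda+E\wedge\Lambda\sh\theta .
\]
If $\theta$ is fundamental, we are done. Otherwise, lift $\Lambda\sh\theta$ to a field $Z_P$ and put $\Lambda_P=\widetilde\Lambda+E_P\wedge Z_P$. The pair $(E_P,\Lambda_P)$ is regular and projects to $(E,\Lambda)$. Its dual 2--form is still $\Omega$, since this form depends only on $E_P$ and on the restriction of $\Lambda_P$ to $\ker E_P$. This proves (3).

In any realization, $\Lambda_P$ is non--degenerate on $\ker E_P$, and it has rank $2s$ on the $(m-1)$--dimensional subspace $p^*(\ker E)$. Hence
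\[
\dim P-1\ge 2s+2(m-1-2s)=2m-2s-2 .
\]
By the splitting and realization theorems of \cite{Wei}, $\pi$ has a local symplectic realization $Q$ of exactly this dimension. The previous paragraph, applied to $P=\R\times Q$ with the 2--form pulled back from $Q$, shows that the bound is attained.
\end{proof}

\begin{Remark}
By Lemma \ref{L:free}, the theorem covers all solutions of the almost--coPoisson--Jacobi equations, of constant rank or not. For a regular pair we have $m=2s+1$, so a least realization is a local diffeomorphism. Thus $\Omega$ is closed if and only if those equations hold, which is the theorem of \cite[Section 1.4]{JM}.
\end{Remark}

\subsection{Partial realizations}

Now we allow zeros of $E$. We shall work with an extension of order one, which satisfies the Jacobi identity only at $b=0$. The idea is that two directions can be realized with no Jacobi identity at all, while the others can be reached along curves which stay in $\{b=0\}$.

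Let $\Pi$ be any 2--vector on a manifold $N$. For a submersion $q:S\to N$ and a closed 2--form $\Sigma$ on $S$, put
\[
D_z=\{v\in T_zS\mid i_v\Sigma=q^*\beta\text{ and }q_*v=\Pi\sh\beta\text{ for some }\beta\in T^*_{q(z)}N\}.
\]
Let $\alpha$ be a 1--form on $N$ and $\varphi_s$ the flow of $Y=\Pi\sh\alpha$. Regard $\Theta=\int_0^s\varphi_\tau^*\alpha\,d\tau$ as a 1--form near $\{0\}\times N\subset\R\times N$. Near $\{0\}\times S\subset\R\times S$ define
\begin{equation}\label{E:step}
\hat q(s,z)=\varphi_s(q(z)),\qquad \hat\Sigma=\Sigma+(\mathrm{id}\times q)^*d\Theta ,
\end{equation}
and let $\hat D$ be the corresponding family of subspaces. The next lemma is a version, along a single trajectory, of the known relation between such flows and gauge transformations (see \cite{Mei}).

\begin{Lemma}\label{L:step}
If $[\Pi,\Pi]$ vanishes at $\varphi_\tau(q(z))$ for all $\tau$ between $0$ and $s$, then $\hat D_{(s,z)}\supset\R\,\der_s\oplus D_z$.
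\end{Lemma}

\begin{proof}
We have $d\Theta=ds\wedge\varphi_s^*\alpha+\int_0^s\varphi_\tau^*d\alpha\,d\tau$. Since $\alpha(Y)=0$, it follows that $i_{\der_s}\hat\Sigma=\hat q^*\alpha$. Also $\hat q_*\der_s=\Pi\sh\alpha$, so $\der_s\in\hat D$.

Let $v\in D_z$, with covector $\beta$, and let $w=q_*v=\Pi\sh\beta$. At the point $q(z)$ put
\[
\Pi_\tau=\varphi_\tau^*\Pi,\qquad \sigma_\tau=\varphi_\tau^*d\alpha,\qquad \gamma_\tau=\beta+\int_0^\tau i_w\sigma_u\,du .
\]
Write $\sigma_\tau^\flat$ for contraction with $\sigma_\tau$. By \eqref{E:Lie} and the hypothesis, $\frac d{d\tau}\Pi_\tau\sh=-\Pi_\tau\sh\sigma_\tau^\flat\Pi_\tau\sh$. So $e_\tau=\Pi_\tau\sh\gamma_\tau-w$ solves $\dot e_\tau=-\Pi_\tau\sh\sigma_\tau^\flat e_\tau$ with $e_0=0$, and therefore $e_s=0$.

This means that $\hat\beta=(\varphi_s^{-1})^*\gamma_s$ satisfies $\Pi\sh\hat\beta=\varphi_{s*}w=\hat q_*v$. Consequently $\hat\beta(Y)=-\alpha(\Pi\sh\hat\beta)=-(\varphi_s^*\alpha)(w)$, and
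\[
i_v\hat\Sigma=q^*\gamma_s-(\varphi_s^*\alpha)(w)\,ds=\hat q^*\hat\beta .\qedhere
\]
\end{proof}

\begin{Proposition}\label{P:flow}
Let $d=\dim N\ge2$, and let $C\subset N$ be a closed submanifold at whose points $[\Pi,\Pi]$ vanishes; we allow $C=N$. Let $\alpha^3,\dots,\alpha^d$ be 1--forms, independent at $n_0\in C$, such that all $\Pi\sh\alpha^j$ are tangent to $C$. Then there is a submersion $q$ from a symplectic manifold of dimension $2d$ onto a neighbourhood of $n_0$, which maps the Poisson 2--vector to $\Pi$ at all points of $q^{-1}(C)$.
\end{Proposition}

\begin{proof}
Complete the $\alpha^j$ to a coframe at $n_0$ by $\alpha^1=dg^1$ and $\alpha^2=dg^2$. Near $(n_0,0)\in N\times\R^2$, with coordinates $s_1,s_2$ on $\R^2$, put $G^1=g^1$ and $G^2=g^2\circ\psi_{-s_1}$, where $\psi$ is the flow of $X_{g^1}$. Then
\begin{equation}\label{E:MC}
\der_{s_1}G^2-\der_{s_2}G^1+\{G^1,G^2\}=0 .
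\end{equation}
Let $q$ be the projection to $N$ and $\Sigma=ds_1\wedge dG^1+ds_2\wedge dG^2$. For $i=1,2$, put $v_i=\der_{s_i}+\Pi\sh d_NG^i$, where $d_N$ is the differential along $N$. Equality \eqref{E:MC} gives $i_{v_i}\Sigma=d_NG^i$. Thus $\dim D_z\ge2$ everywhere.

Now apply \eqref{E:step} successively with $\alpha^3,\dots,\alpha^d$, introducing coordinates $s_3,\dots,s_d$. All the flows preserve $C$, so a trajectory which ends in $C$ lies in $C$. By Lemma \ref{L:step}, the resulting $(S,q,\Sigma)$ has $\dim D_z\ge d$ for all $z\in q^{-1}(C)$.

At $(n_0,0)\in N\times\R^d$, the form $\Sigma$ equals $\sum_j ds_j\wedge\alpha^j$ plus terms in $ds_i\wedge ds_j$. So it is symplectic near that point. There the map $v\mapsto\beta$ is injective on $D_z$, hence onto $T^*_{q(z)}N$ if $q(z)\in C$. This is the assertion.
\end{proof}

\begin{Corollary}\label{C:ext}
A pair with a Poisson extension is realizable.
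\end{Corollary}

\begin{proof}
Take $C=N$ in Proposition \ref{P:flow}, which then is the local realization theorem of \cite{Wei}, and apply Corollary \ref{C:hyp}.
\end{proof}

\begin{Note}
A coPoisson pair has the Poisson extension $\Lambda+\der_b\wedge E$, and a Jacobi pair has the well known extension $e^b(\Lambda+\der_b\wedge E)$. So, for these two classes the zeros of $E$ cause no obstruction.
\end{Note}

\subsection{Ideals with two generators}

\begin{Theorem}\label{T:two}
Suppose that each ideal $\II_x$ can be generated by two germs. Then $(E,\Lambda)$ is realizable if and only if it is weak Poisson.
\end{Theorem}

\begin{proof}
Necessity is Proposition \ref{P:nec}. Conversely, let $\Pi$ be an extension of order one, so that $[\Pi,\Pi]$ vanishes on $C=M\times\{0\}$. For $m=1$, Proposition \ref{P:flow} applies with no forms $\alpha^j$.

Let $m\ge2$. By Nakayama's lemma, two of the components of $E$, say $E^1$ and $E^2$, generate $\II_x$. Write $E^a=h^a_1E^1+h^a_2E^2$ near $x$, and put
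\[
\alpha^a=dx^a-h^a_1\,dx^1-h^a_2\,dx^2\quad(3\le a\le m),\qquad\alpha^{m+1}=db .
\]
On $C$ we have $db(\Pi\sh\alpha^j)=-\alpha^j(E)=0$. So Proposition \ref{P:flow} applies again.

In both cases Corollary \ref{C:hyp} gives a realization of dimension $2m+1$ near $x$.
\end{proof}

The hypothesis holds if $E$ has no zeros, if $E=0$, if $m\le2$, and if $E$ is a section of a subbundle of $TM$ of rank two. It puts no further restriction on the zero set.

\section{Analytic realizations}

In this section $(E,\Lambda)$ is a real analytic germ at $0\in\R^m$, with $E(0)=0$. We write $\OO=\R\{x\}$ for the ring of convergent series. We denote by $c$ the codimension at $0$ of the zero set of $E$ in $\mathbb C^m$, that is, the height of the ideal of its components.

We use the de Rham--Saito lemma \cite{Sai}: \emph{if $T$ is a $j$--vector with coefficients in $\OO$, $j<c$ and $E\wedge T=0$, then $T=E\wedge T_1$ for some $T_1$.} The ring $\R[[x,y]]$ of formal series, with any finite number of extra variables $y$, is faithfully flat over $\OO$. So the lemma holds over this ring too. For the same reason, an analytic $T$ which is formally divisible by $E$ is analytically divisible by $E$.

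\subsection{The recursive equations}

Write $E_b=\sum E_kb^k$ and $\Lambda_b=\sum\Lambda_kb^k$, where $(E_0,\Lambda_0)=(E,\Lambda)$. For an extension $\Pi$ of order $k\ge0$, formula \eqref{E:Pi} gives
\[
\tfrac12[\Pi,\Pi]=b^k(G_k-\der_b\wedge F_k)+O(b^{k+1}),
\]
where
\begin{equation}\label{E:FG}
\begin{split}
F_k&=\sum_{i+j=k}[E_i,\Lambda_j]+\sum_{j=1}^kj\,E_{k+1-j}\wedge E_j,\\
G_k&=\tfrac12\sum_{i+j=k}[\Lambda_i,\Lambda_j]+\sum_{j=1}^kj\,E_{k+1-j}\wedge\Lambda_j .
\end{split}
\end{equation}
We obtain an extension of order $k+1$ by adding a term in $b^{k+1}$ exactly when
\begin{equation}\label{E:rec}
(k+1)\,E\wedge E_{k+1}=-F_k,\qquad (k+1)\,E\wedge\Lambda_{k+1}=-G_k .
\end{equation}

\begin{Definition}
The germ $(E,\Lambda)$ is \emph{unobstructed} if, for every $k\ge0$ and every analytic extension of order $k$, the equations \eqref{E:rec} have an analytic solution.
\end{Definition}

\begin{Lemma}\label{L:four}
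If $c\ge4$ and \eqref{E:wedge} holds, then the germ is unobstructed.
\end{Lemma}

\begin{proof}
We have $E\wedge F_k=0$ and $E\wedge G_k=0$. For $k=0$ this is \eqref{E:wedge}. For $k\ge1$ it follows from $[\Pi,[\Pi,\Pi]]=0$, because the coefficient of $b^{k-1}$ in this bracket is $\pm2k\,E\wedge(G_k-\der_b\wedge F_k)$. Now apply the de Rham--Saito lemma, with $j=2$ and $j=3$.
\end{proof}

\begin{Lemma}\label{L:rigid}
Let $c\ge3$. If the germ is realizable, or if it has a Poisson extension with coefficients in $\R[[x,b]]$, then it is unobstructed.
\end{Lemma}

\begin{proof}
In both cases there is a formal Poisson structure on some $\R[[x,y,b]]$ with
\[
\{b,x^i\}\equiv E^i(x),\qquad\{x^i,x^l\}\equiv\Lambda^{il}(x)\pmod b .
\]
Indeed, for a realization we take coordinates $(x,y)$ centred at a point of $p^{-1}(0)$, and the Taylor series of the Poisson structure on $P\times\R$ given by Lemma \ref{L:hyp}.

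Let $\Pi=\Lambda_b+\der_b\wedge E_b$ be any analytic extension of order $k$. We claim that, for $j=1,\dots,k+1$, after a formal change of coordinates we have
\begin{equation}\label{E:UW}
\{b,x^i\}\equiv E_b^i(x)+b^jU^i,\qquad\{x^i,x^l\}\equiv\Lambda_b^{il}(x)+b^jW^{il}\pmod{b^{j+1}},
\end{equation}
with $U^i,W^{il}\in\R[[x,y]]$. This is clear for $j=1$.

Assume \eqref{E:UW} for some $j$. For any series $f$ we have $\{b^jf,x^i\}\equiv jb^{j-1}fE^i$ and $\{b^jf,b\}\equiv0$ modulo $b^j$. Hence the Jacobi identities for the triples $(b,x^i,x^l)$ and $(x^i,x^l,x^n)$ read
\begin{equation}\label{E:jac}
\begin{split}
[E_b,\Lambda_b]+E_b\wedge E_b'+jb^{j-1}E\wedge U&\equiv0,\\
\tfrac12[\Lambda_b,\Lambda_b]+E_b\wedge\Lambda_b'+jb^{j-1}E\wedge W&\equiv0\pmod{b^j}.
\end{split}
\end{equation}
If $j\le k$, they give $E\wedge U=0$ and $E\wedge W=0$. As $c\ge3$, we can write $U=\phi E$ and $W=E\wedge Z$, with coefficients in $\R[[x,y]]$. Put
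\[
\tilde b=b-\frac{b^{j+1}}{j+1}\,\phi,\qquad\tilde x^i=x^i+\frac{b^{j+1}}{j+1}\,Z^i,\qquad\tilde y=y .
\]
Modulo $b^{j+1}$ we have
\[
\{\tilde b,\tilde x^i\}\equiv\{b,x^i\}-b^j\phi E^i,\qquad
\{\tilde x^i,\tilde x^l\}\equiv\{x^i,x^l\}-b^j(E\wedge Z)^{il},
\]
and the components of $\Pi$ are unchanged by the substitution. This gives \eqref{E:UW} for $j+1$ and proves the claim.

For $j=k+1$, the equalities \eqref{E:jac} say that $(k+1)E\wedge U=-F_k$ and $(k+1)E\wedge W=-G_k$. Setting $y=0$, we obtain a formal solution of \eqref{E:rec}. So there is an analytic one.
\end{proof}

\subsection{Convergence}

Fix positive numbers $w_1,\dots,w_m$ which are independent over $\mathbb Q$. For $f=\sum f_ax^a$ and $r>0$, put $\|f\|_r=\sum|f_a|\,r^{w\cdot a}$. For a tuple or a multivector we add the norms of the components. We have $\|fg\|_r\le\|f\|_r\|g\|_r$. For fixed $r_0$, the inequality $t(r/r')^t\le r'/(r'-r)$, valid for $t\ge0$, gives
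\begin{equation}\label{E:Cauchy}
\|\der_if\|_r\le\frac{C}{r'-r}\,\|f\|_{r'}\qquad(r_0/2\le r<r'<r_0).
\end{equation}
Here and below, $C$ denotes constants independent of $r$, $r'$ and $k$.

The next lemma is a standard consequence of Grauert's division theorem \cite{Gra}; compare \cite{Mal}. We include a proof, because the uniformity in $r$ is essential.

\begin{Lemma}\label{L:div}
Let $u:\OO^l\to\OO^n$ be $\OO$--linear. For each sufficiently small $r_0$ there is $C$ with the following property. If $h\in\im u$ and $\|h\|_r<\infty$ for all $r<r_0$, then $h=u(v)$ for some $v$ such that $\|v\|_r\le C\|h\|_r$ for all $r\in[r_0/2,r_0)$.
\end{Lemma}

\begin{proof}
Choose $w'_1,\dots,w'_n$ such that the weights $w\cdot a+w'_j$ of the monomials $x^ae_j$ of $\OO^n$ are all distinct. Let $\|\cdot\|'_r$ be the norm defined by these weights. It is equivalent to $\|\cdot\|_r$, uniformly on $[r_0/2,r_0)$.

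The \emph{initial monomial} of a non--zero element is its monomial of least weight. The set $\Delta$ of initial monomials of $\im u$ consists of the multiples of finitely many monomials $\mu_i$, by Dickson's lemma. Choose $g_i=u(v_i)$ with initial term $\mu_i$. If $r_0$ is small, then $\|v_i\|_{r_0}<\infty$ and $\|g_i-\mu_i\|'_r\le\frac12\|\mu_i\|'_r$ for $r\le r_0$.

Assign each monomial of $\Delta$ to one $\mu_i$ which divides it. This splits every $f$ as $\sum q_i(f)\mu_i+\rho(f)$, where $\rho(f)$ has no monomial in $\Delta$ and $\sum\|q_i(f)\|_r\|\mu_i\|'_r\le\|f\|'_r$. The operator $Tf=\sum q_i(f)(g_i-\mu_i)$ has norm at most $\frac12$. So $f=\sum_\nu(-T)^\nu h$ satisfies $\|f\|'_r\le2\|h\|'_r$ and
\[
h=f+Tf=\sum q_i(f)g_i+\rho(f).
\]
Then $\rho(f)\in\im u$, which forces $\rho(f)=0$. Take $v=\sum q_i(f)v_i$.
\end{proof}

\begin{Proposition}\label{P:conv}
An unobstructed germ has an analytic Poisson extension.
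\end{Proposition}

\begin{proof}
Apply Lemma \ref{L:div} to $u(A,B)=(E\wedge A,E\wedge B)$, with $r_0$ so small that $\|(E,\Lambda)\|_{r_0}<\infty$. At each step take the solution of \eqref{E:rec} given by the lemma. Put
\[
N_k=\sup_{r_0/2\le r<r_0}(r_0-r)^k\,\|(E_k,\Lambda_k)\|_r .
\]
Formula \eqref{E:Cauchy}, with $r'=r+(r_0-r)/(j+2)$, bounds the first derivatives of $(E_j,\Lambda_j)$ by $C(j+1)N_j(r_0-r)^{-j-1}$. By \eqref{E:FG}, we can therefore bound $(r_0-r)^{k+1}\|(F_k,G_k)\|_r$ by $(k+1)$ times a quadratic expression in $N_0,\dots,N_k$. This factor cancels the one in \eqref{E:rec}, and we obtain
\[
N_{k+1}\le C\Big(\sum_{i+j=k}N_iN_j+\sum_{j=1}^kN_{k+1-j}N_j\Big).
\]
Hence $\sum_{k\ge1}N_kb^k$ is majorized by the solution $\nu(b)$ of
\[
\nu=C\big(b\,(N_0+\nu)^2+\nu^2\big),\qquad\nu(0)=0,
\]
which is analytic by the implicit function theorem. So $\|(E_k,\Lambda_k)\|_{r_0/2}$ grows at most geometrically, and $\Pi$ converges.
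\end{proof}

\begin{Theorem}\label{T:an}
For an analytic germ with $c\ge3$, the following conditions are equivalent.

{\rm(1)} The germ has a smooth realization.

{\rm(2)} It has a formal Poisson extension.

{\rm(3)} It is unobstructed.

{\rm(4)} It has an analytic Poisson extension.

\noindent If $c\ge4$, then they are also equivalent to

{\rm(5)} $E\wedge[E,\Lambda]=0$ and $E\wedge[\Lambda,\Lambda]=0$.
\end{Theorem}

\begin{proof}
Each of (1) and (2) implies (3), by Lemma \ref{L:rigid}, and (3) implies (4), by Proposition \ref{P:conv}. Condition (4) obviously implies (2), and it implies (1) by Corollary \ref{C:ext}. Finally, (1) implies (5) by Proposition \ref{P:nec}, and for $c\ge4$ condition (5) implies (3) by Lemma \ref{L:four}.
\end{proof}

\section{Examples: pairs without realizations}

\subsection{Algebraic obstructions}

By Theorem \ref{T:an}, if $c=3$, then a single extension of finite order which cannot be continued rules out every realization.

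\begin{Example}\label{X:four}
On $\R^4$, with coordinates $(u,x,y,z)$, fix $k\ge1$ and let
\[
E=u\,\der_x+y\,\der_y-z\,\der_z,\qquad\Lambda=\der_x\wedge(y\,\der_y+z\,\der_z)+u^k\,\der_y\wedge\der_z .
\]
The field $E$ vanishes cleanly in codimension three. Put $E_b=E$, and define $\Lambda_b$ by replacing $u^k$ with
\[
H=\sum_{j=0}^k\frac{(-2b)^j}{j!}\,u^{k-j}.
\]
Then $[E,\Lambda_b]=0$, and \eqref{E:Pi} gives
\[
\tfrac12[\Pi,\Pi]=(2H+uH')\,\der_x\wedge\der_y\wedge\der_z=\frac{2(-2b)^k}{k!}\,\der_x\wedge\der_y\wedge\der_z .
\]
So $\Pi$ is an extension of order $k$. In particular, the pair is weak Poisson. But $G_k$ does not vanish at the origin, so it is not divisible by $E$. Hence no neighbourhood of the origin is realizable.

For $k=1$ the pair is linear. As $k$ is arbitrary, condition (2) of Theorem \ref{T:an} cannot be replaced by the existence of an extension of any fixed order.
\end{Example}

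\begin{Example}\label{X:three}
On $\R^3$, describe a 2--vector by a vector $\theta$, through $\{f,g\}=\theta\cdot(\nabla f\times\nabla g)$, and a 3--vector by its coefficient. Then $E\wedge A$, $E\wedge\Lambda$, $\frac12[\Lambda,\Lambda]$ and $[E,\Lambda]$ become, respectively,
\[
E\times A,\qquad E\cdot\theta,\qquad\theta\cdot\curl\theta,\qquad\nabla(E\cdot\theta)-E\times\curl\theta-(\dive E)\,\theta .
\]
Take
\[
E=(2x^2+y^2-z^2-xz,\ yz-xy,\ xz),\qquad\theta=(-z^2,\ yz,\ y^2+2xz-z^2).
\]
The only complex zero of $E$ is the origin, so $c=3$. We have $E\cdot\theta=z^4$, $\dive E=4x$ and $\curl\theta=(y,-4z,0)$.

The vectors $E_1=(5y,0,0)$ and $\theta_1=(0,5z,5y)$ define an extension of order one, because
\[
\nabla(z^4)-4x\,\theta=E\times(-4y,-4z,0)=E\times(\curl\theta-E_1)
\]
and $\theta\cdot\curl\theta=-5yz^2=-E\cdot\theta_1$. So the pair is weak Poisson. On the other hand,
\[
G_1=\theta\cdot\curl\theta_1+\theta_1\cdot\curl\theta+E_1\cdot\theta_1=-20z^2 .
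\]
This is not a linear combination of the three quadratic components of $E$, so it is not in their ideal. Hence no neighbourhood of the origin is realizable. The same argument applies to the trivial extension of the pair to $\R^3\times\R^{m-3}$.
\end{Example}

\subsection{A period obstruction}

For smooth pairs there is a further obstruction, which the Taylor series does not detect. It is inspired by the spherical periods which obstruct the integrability of Poisson manifolds \cite{CF}.

\begin{Example}\label{X:flat}
Let $c\ge3$ and let $m\ge c$ be even. On $\R^m$ put $x'=(x_1,x_2,x_3)$ and
\[
H=|x'|^2-x_4^2-\dots-x_c^2 .
\]
Let $\nu$ be the pullback of the area form of the unit sphere by $x'/|x'|$. Let $\chi(t)=e^{-1/t}$ for $t>0$ and $\chi(t)=0$ for $t\le0$. Since $|x'|^2\ge H$, the forms $\chi(H)\nu$ and $\eta=\chi'(H)\nu$, extended by zero, are smooth on $\R^m$ and flat at $0$.

Choose a constant symplectic form $\Xi_0$ and put $\Xi=\Xi_0+\chi(H)\nu$. Near $0$ define $\Lambda$ and $E$ by
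\[
i_{\Lambda\sh\alpha}\Xi=\alpha,\qquad E=\Lambda\sh dH .
\]
The field $E$ vanishes cleanly in codimension $c$. We have $d\Xi=dH\wedge\eta$ and $L_E\Xi=-dH\wedge i_E\eta$. Up to constant factors, $[\Lambda,\Lambda]$ and $[E,\Lambda]$ are the images of these two forms under $\Lambda\sh$. Hence the pair is weak Poisson. Its Taylor series at $0$ is that of a coPoisson pair.
\end{Example}

\begin{Proposition}\label{P:flat}
The pair of Example \ref{X:flat} is not realizable on any neighbourhood of $0$.
\end{Proposition}

\begin{proof}
Suppose that $p:P\to M$ is a realization, and let $z\in p^{-1}(0)$. Let $Q$ be a small ball through $z$, of codimension one and transverse to $E_P$. Then $\Omega|_Q$ is symplectic and exact. Since $p_*E_P(z)=0$, we may assume that $p|_Q$ is a submersion.

For a covector $\alpha$ of $M$, let $h(\alpha)\in TQ$ be the projection of $\Lambda_P\sh p^*\alpha$ along $E_P$. Then $p_*h(\alpha)=\Lambda\sh\alpha+\lambda(\alpha)E$, with $\lambda$ smooth and linear in $\alpha$. At $z$ this map is invertible. So, after shrinking $Q$, the image of $h$ is a smooth Ehresmann connection for $p|_Q$.

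Consider the region where $E\ne0$. If $\alpha\in\ker E$, then $i_{h(\alpha)}\Omega=p^*\alpha$ and $p_*h(\alpha)\in\ker dH$. By a dimension count, $h(\ker E)$ is the horizontal lift of $\ker dH$. This distribution has two properties.

First, it is involutive. Indeed, it is spanned by the Hamiltonian fields on $Q$ of the functions $f\circ p$, where $f$ is a local first integral of $E$. The bracket of two such functions is $\Lambda(df,dg)\circ p$, and $\Lambda(df,dg)$ is again a first integral, because $E\wedge[E,\Lambda]=0$.

Second, $\Omega$ and $p^*\Xi$ agree on it. Indeed, for $\alpha,\beta\in\ker E$,
\[
\Xi\big(p_*h(\alpha),p_*h(\beta)\big)=\big(\alpha+\lambda(\alpha)dH\big)\big(p_*h(\beta)\big)=\alpha\big(p_*h(\beta)\big)=\Omega\big(h(\alpha),h(\beta)\big).
\]

Now let $S_\varepsilon$ be the 2--sphere $|x'|=\varepsilon$, $x_4=\dots=x_m=0$. It lies in $\{H=\varepsilon^2\}$, and $E$ has no zeros on it. Choose a point of $Q$ over its north pole, tending to $z$ as $\varepsilon\to0$. The connection is smooth near $z$ and the meridians have length $\pi\varepsilon$. So, for small $\varepsilon$, their horizontal lifts from that point stay in $Q$. The connection is flat over $S_\varepsilon$, hence these lifts form a smooth horizontal section $\sigma:S_\varepsilon\to Q$. Therefore
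\[
0=\int_{S_\varepsilon}\sigma^*\Omega=\int_{S_\varepsilon}\Xi=4\pi\,\chi(\varepsilon^2)>0,
\]
a contradiction.
\end{proof}

\subsection{The range of the duality}

\begin{Theorem}\label{T:range}
Let $m\ge1$ and $c\ge0$ be integers.

{\rm(1)} All weak Poisson pairs on manifolds of dimension $m$ are realizable if and only if $m\le2$.

{\rm(2)} All smooth weak Poisson germs whose vector field vanishes cleanly in codimension $c$ are realizable if and only if $c\le2$.

{\rm(3)} All analytic weak Poisson germs whose vector field vanishes cleanly in codimension $c$ are realizable if and only if $c\ne3$.
\end{Theorem}

\begin{proof}
The cases $m\le2$ and $c\le2$ follow from Theorem \ref{T:two}. The analytic case $c\ge4$ follows from Theorem \ref{T:an}. The negative assertions in (1), (2) and (3) follow from Example \ref{X:three}, Proposition \ref{P:flat} and Example \ref{X:four}, respectively.
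\end{proof}

\begin{Remark}
Thus two generators cannot be replaced by three in Theorem \ref{T:two}. In the last part of Theorem \ref{T:an}, we can neither lower the bound $c\ge4$ nor drop analyticity.

Two cases remain in which we have no necessary and sufficient condition for an individual germ. In both, $\II_x$ needs at least three generators: either the germ is not analytic, or its complex zero set has codimension at most two.
\end{Remark}

\end{document}
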